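\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\title[Gonality of Cartesian products of graphs]{Gonality of Cartesian products of graphs: the full asymptotic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The divisorial gonality of a Cartesian product $G\cart H$ lies between $\gon(G)$ and $|V(H)|\gon(G)$. We show that, for every graph $H$, each ratio in this range occurs as a limit along simple graphs $G$ whose products with $H$ have expected gonality $|V(H)|\gon(G)$. This answers a question of Echavarria, Everett, Huang, Jacoby, Morrison and Weber \cite{EEH} on products with trees. It also shows that no inequality $\gon(G\cart H)\geq c\gon(G)\gon(H)$ holds with an absolute constant $c>0$. Such an inequality fails even for $G=H$.
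\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph without loops. Multiple edges are allowed, and we write $m(u,v)$ for the number of edges between $u$ and $v$. The Laplacian of a function $f$ on $V(G)$ is
$$\Delta f(v)=\sum_{u\in V(G)} m(u,v)\big(f(v)-f(u)\big).$$
Following \cite{BN}, the divisors equivalent to a divisor $D$ are those of the form $D-\Delta f$ with $f$ integer-valued. We say that $D$ has \emph{positive rank} if every vertex lies in the support of an effective divisor equivalent to $D$. The \emph{gonality} $\gon(G)$ is the smallest degree of a divisor of positive rank.

The \emph{Cartesian product} $G\cart H$ has vertex set $V(G)\times V(H)$. It contains a copy of $G$ on each set $V(G)\times\{y\}$, a copy of $H$ on each set $\{x\}\times V(H)$, and no other edges. Its gonality was first studied systematically by Aidun and Morrison \cite{AM}, who proved the upper bound below. The lower bound comes from pushing divisors forward to a factor, as in \cite{BN2} (see Lemma \ref{lem_push}).

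\begin{thm}\label{thm_known}
For all graphs $G$ and $H$, we have
$$\gon(G)\leq \gon(G\cart H)\leq \min\big\{|V(H)|\gon(G),\ |V(G)|\gon(H)\big\}.$$
\end{thm}

The right hand side is called the \emph{expected gonality}. It is the true value for products of two trees \cite{AM}, for stacked prisms and toroidal grids \cite{HJJS}, for products of two complete graphs \cite{Spe}, and for several further families \cite{EEH}. On the other hand, \cite[Section 2]{AM} gives squares $G\cart G$ whose gonality is far below the expected one. The graphs $G$ in these examples have positive genus, and the divisors constructed on $G\cart G$ have degree larger than $\gon(G)^2$. Echavarria et al.\ asked whether a product with a \emph{tree} can fail to have the expected gonality \cite[Question 5.16]{EEH}. More generally, one would like to know how small $\gon(G\cart H)$ can be, and in particular whether it is always at least $\gon(G)\gon(H)$.
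\vspace{\baselineskip}

Our main result determines, for every $H$, the possible limits of the ratio $\gon(G\cart H)/\gon(G)$. They fill the whole interval $[1,|V(H)|]$ allowed by Theorem \ref{thm_known}.

\begin{thm}\label{thm_main}
Let $0\leq\theta\leq 1$. There is a sequence of simple graphs $(X_w)_w$ with $|V(X_w)|/\gon(X_w)\to\infty$ such that, for every graph $H$,
$$\lim_{w\to\infty}\frac{\gon(X_w\cart H)}{\gon(X_w)}=1+\theta\,\big(|V(H)|-1\big).$$
\end{thm}

The condition on $|V(X_w)|$ implies that the expected gonality of $X_w\cart H$ equals $|V(H)|\gon(X_w)$ for large $w$. The case $\theta=0$ therefore has the following consequence.

\begin{cor}\label{cor_main}
For every graph $H$ and every $\eta>0$, there is a simple graph $G$ such that $G\cart H$ has expected gonality $|V(H)|\gon(G)$, while
$$\gon(G\cart H)\leq(1+\eta)\gon(G).$$
In particular, every tree with at least two vertices is a factor of a product that does not have the expected gonality.
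\end{cor}

This answers the question from \cite{EEH}. Taking $H$ of large gonality, we also see that $\gon(G\cart H)/(\gon(G)\gon(H))$ can be arbitrarily small. In these examples one factor is much larger than the other. Our second result shows that the ratio can be just as small when the factors coincide.

\begin{thm}\label{thm_square}
There are graphs $G$ of arbitrarily large gonality with
$$\gon(G\cart G)\leq 72\,\gon(G)^{13/7}.$$
Moreover, the infimum of $\gon(G\cart G)/\gon(G)^2$ over simple graphs $G$ is $0$.
\end{thm}

\begin{rem}
We do not know the optimal exponent in Theorem \ref{thm_square}. Neither do we classify the products that have the expected gonality, a problem posed in \cite{AM}.
\end{rem}

Both theorems rest on one construction. We use \emph{banana trees}, i.e.\ graphs whose underlying simple graph is a tree. Chip firing on such graphs, including the effect of unequal multiplicities along a path, has been studied in \cite{ADM,BCD}. Our trees have many branches, along which the multiplicities alternate between $q$ and $q+s$. A pile of $q$ chips can only travel down a branch if it finds $s$ extra chips at every second vertex, and these extra chips account for almost all of the gonality. In $G\cart H$, it is enough to supply them in a single copy of $G$. The pile that travels in this copy leaves behind enough chips to reach all the other copies.
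\vspace{\baselineskip}

Section 2 introduces the branches and bounds from below the number of chips on each of them. Section 3 treats products with a fixed graph, and Section 4 treats squares. In Section 5, we explain how to replace a graph with multiple edges by a simple graph while controlling the gonality, and we complete the proofs. The main lemma of that section holds for arbitrary graphs.

\section{The lower bound for graphs with alternating branches}

We use the language of chip firing: passing from $D$ to $D-\Delta f$ moves $m(u,v)(f(u)-f(v))$ chips from $u$ to $v$. For a set $S$ of vertices, we write $D(S)=\sum_{v\in S}D(v)$, and $\one_S$ denotes the indicator function.

\begin{defi}
Let $n,s,\ell,q$ be positive integers with $\ell\geq ns$ and $q\geq 2ns$. A \emph{branch of type $(n,s,\ell,q)$} in a graph $G$ is a set $B$ of vertices $a_0,\ldots,a_{2n}$, $x_1,\ldots,x_\ell$ that is incident to exactly the following edges:
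\begin{itemize}
\item one edge between $a_0$ and a vertex $c\notin B$, called the \emph{bridge};
\item $q$ edges between $a_{2i-2}$ and $a_{2i-1}$, for $1\leq i\leq n$;
\item $q+s$ edges between $a_{2i-1}$ and $a_{2i}$, for $1\leq i\leq n$;
\item $ns$ edges between $a_{2n}$ and $x_j$, for $1\leq j\leq\ell$.
\end{itemize}
We call the $a_i$ \emph{path vertices} and the $x_j$ \emph{leaves}, and we say that $B$ is \emph{attached at $c$}. The \emph{depth} is defined by $\delta(a_i)=i$ and $\delta(x_j)=2n+1$.
\end{defi}

\begin{exam}
For the type $(2,1,2,4)$, the multiplicities along the path are $4,5,4,5$. The function that equals $-\delta$ on $B$ and $0$ elsewhere gives
$$4(a_0)+(a_1)+(a_3)\ \sim\ (a_2)+(a_4)+2(x_1)+2(x_2).$$
The chips on $a_1$ and $a_3$ allow the pile on $a_0$ to cross the bundles of five edges.
\end{exam}

The next lemma says that almost all of these extra chips are needed, unless the degree of the divisor is comparable to $nq$.

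\begin{lem}\label{lem_branch}
Let $B$ be a branch of type $(n,s,\ell,q)$ in $G$. If $D$ is an effective divisor on $G$ of positive rank and degree $d$, then
$$D(B)\geq\Big(n-\frac dq\Big)s.$$
\end{lem}

\begin{proof}
We may assume that $D(B)<ns$ and $d<nq$. Since $\ell\geq ns$, some leaf $x$ has $D(x)=0$. Choose $f$ such that $D'=D-\Delta f$ is effective and $D'(x)>0$. As $D'(x)=ns\,(f(a_{2n})-f(x))$, we get $D'(x)\geq ns$.

For $1\leq i\leq 2n$, put $t_i=f(a_{i-1})-f(a_i)$, and let $B_i\subset B$ consist of the vertices of depth at least $i$. Then
$$m(a_{i-1},a_i)\,t_i=D'(B_i)-D(B_i).$$
The right hand side is at least $ns-D(B)>0$ and at most $d$. Hence
$$1\leq t_i\leq d/q<n.$$
For $1\leq i<n$, the inequality $D'(a_{2i})\geq0$ gives
$$q\,t_{2i+1}\leq(q+s)\,t_{2i}+D(a_{2i})<q\,t_{2i}+2ns\leq q\,(t_{2i}+1),$$
so $t_{2i+1}\leq t_{2i}$. For $1\leq i\leq n$, the inequality $D'(a_{2i-1})\geq 0$ gives
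$$(q+s)\,t_{2i}\leq q\,t_{2i-1}+D(a_{2i-1}).$$
Since $D(a_{2i-1})<q$, it follows that $t_{2i}\leq t_{2i-1}$. Moreover, $D(a_{2i-1})\geq s$ whenever $t_{2i}=t_{2i-1}$.

Thus $(t_i)_i$ is a non-increasing sequence of positive integers. It has fewer than $t_1\leq d/q$ strict descents. So $t_{2i}=t_{2i-1}$ for at least $n-d/q$ values of $i$, and each of them contributes at least $s$ to $D(B)$.
\end{proof}

Summing over the branches, we obtain $d\geq kns-dks/q$ when there are $k$ of them. This proves the following bound.

\begin{cor}\label{cor_lower}
If $G$ contains $k$ disjoint branches of type $(n,s,\ell,q)$, then
$$\gon(G)\geq\frac{kns}{1+ks/q}.$$
\end{cor}

To apply Lemma \ref{lem_branch} to products, we push divisors forward.

\begin{lem}\label{lem_push}
If $D$ is an effective divisor of positive rank on $G\cart H$, then $p_*D(x)=\sum_yD(x,y)$ defines an effective divisor of positive rank on $G$.
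\end{lem}

\begin{proof}
Put $p_*f(x)=\sum_yf(x,y)$. The contributions of the edges inside $\{x\}\times V(H)$ cancel, so $p_*(D-\Delta f)=p_*D-\Delta(p_*f)$. If $D-\Delta f$ is effective with a chip on $(x,y)$, this divisor is effective with a chip on $x$.
\end{proof}

\section{The gonality of products with a fixed graph}

Fix a real number $\beta\geq0$. For an integer $w\geq2$, we set
$$n=w^2,\quad s=w^3,\quad \ell=w^6,\quad q=w^{11},\quad k=w^7,$$
and
$$N=kns=w^{12},\quad b=\lfloor\beta N\rfloor+1.$$
Note that $q=\ell ns$ and $ks/q=q/N=1/w$.

Let $G_w$ be the following graph. Start with a path $c=c_0,c_1,\ldots,c_{wN}$ in which consecutive vertices are joined by $b$ edges. We call this path the \emph{tail} and denote its vertex set by $T$. Then attach $k$ branches of type $(n,s,\ell,q)$ at $c$.

\begin{thm}\label{thm_multi}
Let $H$ be a graph with $h\geq1$ vertices. Then
$$\lim_{w\to\infty}\frac{\gon(G_w\cart H)}{N}=1+h\beta.$$
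In particular, $\gon(G_w)/N\to1+\beta$.
\end{thm}

We first construct a divisor of small degree. Fix $y_0\in V(H)$. Since $H$ is connected, its Laplacian matrix becomes invertible after deleting the row and the column of $y_0$. Clearing denominators, we find $\psi:V(H)\to\ZZ$ with
$$\psi(y_0)=0\qquad\text{and}\qquad\Delta\psi(y)\leq-1\ \text{ for all }y\neq y_0.$$
Let $C$ be an integer that bounds $|\psi|$, $\Delta\psi(y_0)$ and the valence $\val(y_0)$ from above, and put $L=(2n+2)C$. As $C$ does not depend on $w$, we have $L/s\to0$.

\begin{lem}\label{lem_upper}
If $L<s$ and $s+2n+1+C\leq q$, then
$$\gon(G_w\cart H)\leq h(b+2q)+kn(s+L).$$
\end{lem}

\begin{proof}
Let $D$ have $b+2q$ chips on $(c,y)$ for every $y\in V(H)$, and $s+L$ chips on $(a_{2i-1},y_0)$ for every branch and every $1\leq i\leq n$. Its degree is the stated bound. We check that it has positive rank.

Let $j\geq0$. Consider the function that equals $-\min\{i,j\}$ on $(c_i,y)$ and vanishes over the branches. It moves $b$ chips from $(c,y)$ to $(c_j,y)$ for each $y$. This takes care of $T\times V(H)$.

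Now fix a branch $B$. Define $f=0$ outside $B\times V(H)$, and for $x\in B$ set
$$f(x,y)=\begin{cases}-(q+s)-\delta(x)&\text{if }y=y_0,\\ -(q+s)-(2n+1)+\psi(y)&\text{if }y\neq y_0.\end{cases}$$
On the copy $\{x\}\times V(H)$ of $H$, with $x\in B$, the function $f$ differs by a constant from
$$\psi+\big(2n+1-\delta(x)\big)\one_{\{y_0\}}.$$
So along the edges of this copy, every $(x,y)$ with $y\neq y_0$ gains at least one chip, and $(x,y_0)$ loses at most $L$ chips. Nothing moves inside the other copies of $H$.

In the copy of $G_w$ over a vertex $y\neq y_0$, chips only move along the bridge of $B$. The number of chips moved from $(c,y)$ to $(a_0,y)$ is $q+s+2n+1-\psi(y)$, which lies between $0$ and $2q$.

In the copy of $G_w$ over $y_0$, the bridge carries $q+s\leq2q$ chips. Every edge inside $B$ carries one chip in the direction of increasing depth. Hence each $a_i$ with $i$ odd loses $s$ chips, each $a_i$ with $i$ even gains $s$ chips, and each leaf gains $ns$ chips. For $a_{2n}$, we used that $q=\ell ns$.

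Adding up these contributions and using $L<s$, we see that $D-\Delta f$ is effective. It has a chip on every vertex of $B\times V(H)$, except possibly on the vertices $(a_{2i-1},y_0)$. Those lie in the support of $D$.
\end{proof}

For the lower bound, we need to find $hb$ chips over the tail. The argument is the one used to bound gonality by treewidth and by scramble number in \cite{vDG,HJJS}. We repeat it because we need to know where the chips lie.

\begin{lem}\label{lem_tail}
Every divisor of positive rank and degree at most $wN$ on $G_w\cart H$ is equivalent to an effective divisor with at least $hb$ chips on $T\times V(H)$.
\end{lem}

\begin{proof}
Call the $wN+1$ connected sets $\{c_i\}\times V(H)$ \emph{rows}. Among the effective divisors in the given class, choose $D_0$ whose support meets as many rows as possible. Some row $R$ has no chips. Choose $f$ such that $D_0-\Delta f$ is effective and has a chip on $R$, normalized by $\max f=0$. For $i\geq1$, put
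$$D_i=D_0-\Delta\max\{f,-i\},\qquad U_i=\{z\mid f(z)>-i\}.$$
Each $D_i$ is effective, since $D_i(z)\geq(D_0-\Delta f)(z)$ if $f(z)\geq-i$, and $D_i(z)\geq D_0(z)$ otherwise. Moreover, $D_i=D_{i-1}-\Delta\one_{U_i}$, and $D_i=D_0-\Delta f$ for large $i$. Observe that a row that meets both $U_i$ and its complement has a chip in $D_{i-1}$ and a chip in $D_i$.

Let $j$ be minimal such that $D_j$ has a chip on $R$. Since $R$ gains a chip at this step, it is not contained in $U_j$. By the observation, $R\cap U_j=\emptyset$. By the choice of $D_0$, some row $R'$ has a chip in $D_0$ and none in $D_j$. Take $i\leq j$ such that $R'$ has a chip in $D_{i-1}$ and none in $D_i$. Then $R'$ meets $U_i$, and the observation gives $R'\subset U_i$. Also $R\cap U_i=\emptyset$, because $U_i\subset U_j$.

So for each $y$, the path $T\times\{y\}$ has a vertex in $U_i$ that is joined by $b$ edges to a vertex outside $U_i$. Since $D_i$ is effective, $D_{i-1}$ has at least $b$ chips on this vertex.
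\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_multi}]
Let $d=\gon(G_w\cart H)$. For large $w$, Lemma \ref{lem_upper} applies and gives
$$\frac dN\leq1+\frac{hb}{N}+\frac{2h}{w}+\frac Ls=1+h\beta+o(1).$$
In particular, $d\leq wN$ for large $w$. By Lemma \ref{lem_tail}, there is an effective divisor $D$ of positive rank and degree $d$ with $p_*D(T)\geq hb$. By Lemmas \ref{lem_branch} and \ref{lem_push}, the divisor $p_*D$ has at least $k(n-d/q)s=N-d/w$ chips on the branches. Therefore $(1+1/w)\,d\geq N+hb$, and the limit follows. The last assertion is the case $h=1$.
\end{proof}

\begin{exam}
Take $\beta=0$ and $H=K_h$ with $h\geq 2$. We can use $\psi=-1$ away from $y_0$, and $C=h-1$. Corollary \ref{cor_lower} and Lemma \ref{lem_upper} give
$$\gon(G_8\cart K_2)<1.98\,\gon(G_8),\qquad \gon(G_{12}\cart K_3)<1.99\,\gon(G_{12}).$$
The first product also has gonality below $2N<|V(G_8)|$, so it does not have the expected gonality. The second has gonality below $\gon(G_{12})\gon(K_3)$.
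\end{exam}

\section{The upper bound for Cartesian squares}

In this section we use different parameters. For $n\geq5$, set
$$s=n,\quad \ell=n^2,\quad q=2n^6,\quad k=2n^5.$$
Let $S_n$ consist of a vertex $c$ with $k$ branches of type $(n,s,\ell,q)$ attached to it. Since $ks=q$, Corollary \ref{cor_lower} gives
\begin{equation}\label{eq_Sn}
\gon(S_n)\geq n^7.
\end{equation}

\begin{lem}\label{lem_square}
We have $\gon(S_n\cart S_n)\leq72\,n^{13}$.
\end{lem}

\begin{proof}
Let $A$ be the set of path vertices of all the branches, and put
$$D=2q\sum_{y\in V(S_n)}\big((c,y)\big)+2q\sum_{x\in V(S_n)}\big((x,c)\big)+2s\sum_{x,y\in A}\big((x,y)\big).$$
For $n\geq5$, we have $|V(S_n)|=1+k(n+1)^2\leq4n^7$ and $|A|^2=k^2(2n+1)^2\leq20n^{12}$. Hence $\deg(D)\leq32n^{13}+40n^{13}$.

Let $B$ and $B'$ be two branches, possibly equal, with path vertices $a_i$ and $a_j'$. It suffices to find an effective divisor equivalent to $D$ with a chip on every vertex of $B\times B'$ that has a leaf as a coordinate. Put $r=\ell+4n+1$. Then $r\leq 2n^2$, so $\ell ns\,r\leq q$ and $r+1\leq q$. Define $u=0$ outside $B\times B'$, and on $B\times B'$ set
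$$u(x,y)=\begin{cases}i+j&\text{if }(x,y)=(a_i,a'_j),\\ r&\text{if exactly one of $x,y$ is a leaf},\\ r+1&\text{if both are leaves}.\end{cases}$$
Consider the function
$$f(x,y)=-q\,\one_B(x)-q\,\one_{B'}(y)-u(x,y).$$
Apart from edges inside $B\times B'$, chips only move along copies of the bridges of $B$ and $B'$. Each such copy carries between $q$ and $q+r+1\leq 2q$ chips, from $(c,y)$ to $(a_0,y)$ or from $(x,c)$ to $(x,a_0')$. The first two sums in $D$ pay for this, so $D-\Delta f$ is effective outside $B\times B'$. Inside $B\times B'$ there are three cases.

\vspace{.5\baselineskip}
{\bf Case (1):} the vertex $(a_i,a'_j)$. Consider the edges along which the first coordinate changes. If $i=0$, the vertex receives $q+j$ chips and passes on $q$. If $0<i<2n$, it gains or loses $s$ chips. If $i=2n$, it receives $q+s$ chips and passes on $\ell ns\,(r-2n-j)\leq q$. So it loses at most $s$ chips along these edges. The same holds for the second coordinate, and $D$ has $2s$ chips on this vertex.

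\vspace{.5\baselineskip}
{\bf Case (2):} the vertex $(a_i,y)$ with $y$ a leaf. It receives
$$ns\,(r-i-2n)\geq ns\,(\ell+1)$$
chips from $(a_i,a'_{2n})$. It only passes on chips if $i=2n$, and then it passes on $\ell ns$. So it ends up with at least $ns$ chips. The vertices $(x,a'_j)$ with $x$ a leaf are symmetric.

\vspace{.5\baselineskip}
{\bf Case (3):} the vertex $(x,y)$ with $x$ and $y$ leaves. It receives $ns$ chips from each of its two neighbors.

\vspace{.5\baselineskip}
Thus $D-\Delta f$ has the required properties.
\end{proof}

Together with \eqref{eq_Sn}, this proves the first assertion of Theorem \ref{thm_square}.

\section{Passage to simple graphs}

In this last section, we remove the multiple edges and prove Theorems \ref{thm_main} and \ref{thm_square}. We do so by replacing every vertex with a large clique.

\begin{defi}
Let $X$ be a graph. An \emph{$M$-fold thickening} of $X$ is a graph $Y$ with a map $\pi:V(Y)\to V(X)$ such that:
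\begin{enumerate}
\item each fiber $\pi^{-1}(v)$ induces a complete graph $K_M$;
\item for $u\neq v$, each vertex of $\pi^{-1}(v)$ is joined to $\pi^{-1}(u)$ by exactly $m(u,v)$ edges.
\end{enumerate}
\end{defi}

If $M$ is at least the largest edge multiplicity of $X$, there is a simple $M$-fold thickening $X^{[M]}$ on $V(X)\times\ZZ/M\ZZ$. To construct it, order $V(X)$, and for $u<v$ join $(u,i)$ to $(v,i+j)$ for all $0\leq j<m(u,v)$. Note also that if $Y$ is an $M$-fold thickening of $X$, then $Y\cart H$ is an $M$-fold thickening of $X\cart H$.

\begin{lem}\label{lem_thick}
For every graph $X$, there is a constant $C_X$ such that every $M$-fold thickening $Y$ of $X$ satisfies
$$M\gon(X)-C_X\leq\gon(Y)\leq M\gon(X).$$
\end{lem}

\begin{proof}
For every function $F$ on $V(X)$, we have $\Delta(F\circ\pi)=(\Delta F)\circ\pi$. So if $E$ has positive rank on $X$, then $E\circ\pi$ has positive rank on $Y$. This gives the upper bound.

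For the lower bound, write $\gamma=\gon(X)$ and $\nu=|V(X)|$, and let $\rho$ be the maximal valence of $X$. Let $D$ be an effective divisor on $Y$ of positive rank and degree $d=\gon(Y)\leq M\gamma$. Put $P(v)=D(\pi^{-1}(v))$. We will round $P/M$ to a divisor of positive rank on $X$.

First we show that any integer-valued $f$ for which $D'=D-\Delta f$ is effective is almost constant on the fibers. Put $P'(v)=D'(\pi^{-1}(v))$, let $\bar f(v)$ be the mean of $f$ on $\pi^{-1}(v)$, and let $g=f-\bar f\circ\pi$. Summing over the fibers gives $P-P'=M\Delta\bar f$. Hence
$$\Delta g=(D-D')-\tfrac1M(P-P')\circ\pi,$$
so $\|\Delta g\|_1\leq4d$. Since $g$ has sum zero on each fiber, the edges inside the fiber of $z$ contribute $Mg(z)$ to $\Delta g(z)$. Summing over the edges $zz'$ between different fibers, we get
$$\sum_z\sgn(g(z))\,\Delta g(z)=M\|g\|_1+\sum_{zz'}\big(\sgn g(z)-\sgn g(z')\big)\big(g(z)-g(z')\big).$$
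The last sum is nonnegative, so $\|g\|_1\leq4d/M\leq4\gamma$.

Each fiber $\pi^{-1}(v)$ therefore contains a vertex where $|g|\leq4\gamma/M$. Let $F(v)\in\ZZ$ be the value of $f$ at such a vertex, and put $\varepsilon=f-F\circ\pi$. Then $\varepsilon$ is integer-valued, and
$$|F-\bar f|\leq4\gamma/M,\qquad\|\varepsilon\|_1\leq4\gamma(1+\nu).$$
In particular, $|P-P'-M\Delta F|\leq8\gamma\rho$ and $|\Delta F|\leq\gamma+8\gamma\rho$ at every vertex of $X$. We also have
\begin{equation}\label{eq_exact}
D(z)-D'(z)=\Delta F(\pi(z))+\Delta\varepsilon(z).
\end{equation}
The vertex $z$ has valence $M-1+\val(\pi(z))$, and the edge multiplicities of $Y$ are at most $\rho+1$. So $|\Delta\varepsilon(z)-M\varepsilon(z)|\leq(\rho+1)\|\varepsilon\|_1$. We conclude that there is an integer $K\geq\gamma\rho$, depending only on $X$, such that
\begin{align}
|P(v)-P'(v)-M\Delta F(v)|&\leq K\quad\text{for all }v\in V(X),\label{eq_fiber}\\
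|D(z)-D'(z)-M\varepsilon(z)|&\leq K\quad\text{for all }z\in V(Y).\label{eq_vertex}
\end{align}

We take $C_X=2K\nu$. Since $\gamma\leq\nu$, the lower bound is trivial for $M\leq 2K$, so assume that $M>2K$. Define an effective divisor on $X$ by
$$E(v)=\Big\lfloor\frac{P(v)+2K}{M}\Big\rfloor.$$
For every $f$ as above, \eqref{eq_fiber} gives
\begin{equation}\label{eq_round}
(E-\Delta F)(v)\geq\Big\lfloor\frac{P'(v)+K}{M}\Big\rfloor\geq0\quad\text{for all }v\in V(X).
\end{equation}

We claim that $E$ has positive rank. Let $v$ be a vertex with $E(v)=0$, so that $P(v)<M-2K$. Call $z\in V(Y)$ \emph{rich} if $D(z)\geq M-K$. There are at most $2\gamma$ rich vertices, and none of them lies in $\pi^{-1}(v)$. Together they have at most $2\gamma\rho\leq2K$ neighbors in $\pi^{-1}(v)$. On the other hand, more than $2K$ vertices of $\pi^{-1}(v)$ have no chips. So we can pick $z\in\pi^{-1}(v)$ with $D(z)=0$ and without rich neighbors.

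Choose $f$ such that $D'=D-\Delta f$ is effective and $D'(z)\geq1$. By \eqref{eq_vertex}, the function $\varepsilon$ can only be positive at rich vertices. Hence $\varepsilon\leq0$ at $z$ and at all its neighbors.

If $\varepsilon(z)<0$, then \eqref{eq_vertex} gives $P'(v)\geq D'(z)\geq M-K$, and \eqref{eq_round} gives $(E-\Delta F)(v)\geq1$. If $\varepsilon(z)=0$, then $\Delta\varepsilon(z)\geq0$, and \eqref{eq_exact} gives $\Delta F(v)\leq-1$. In both cases, $E-\Delta F$ is effective and has a chip on $v$. This proves the claim.

It follows that $M\gamma\leq M\deg(E)\leq d+2K\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
First assume that $\theta<1$. Let $G_w$ be the graphs from Section 3 with $\beta=\theta/(1-\theta)$. Up to isomorphism, there are finitely many graphs $H$ with at most $w$ edges, the one-vertex graph included. By Lemma \ref{lem_thick}, we can choose $M=M(w)$ so large that the simple graph $X_w=G_w^{[M]}$ is defined and satisfies
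$$\Big(1-\frac1w\Big)M\gon(G_w\cart H)\leq\gon(X_w\cart H)\leq M\gon(G_w\cart H)$$
for all these $H$. For a fixed graph $H$ with $h$ vertices, Theorem \ref{thm_multi} now yields
$$\lim_{w\to\infty}\frac{\gon(X_w\cart H)}{\gon(X_w)}=\frac{1+h\beta}{1+\beta}=1+\theta(h-1).$$
Moreover, $|V(X_w)|\geq MwN$, while $\gon(X_w)\leq(1+\beta+o(1))MN$. So $|V(X_w)|/\gon(X_w)\to\infty$.

For $\theta=1$, we use a diagonal argument. For each $j\geq1$, pick a graph $X$ from the sequence constructed for $\theta_j=1-1/j$. Take it far enough along that $|V(X)|\geq j\gon(X)$, and that $\gon(X\cart H)/\gon(X)$ is within $1/j$ of its limit for all $H$ with at most $j$ edges. These graphs form the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_square}]
The first assertion was proved in Section 4. For the second, let $n\geq5$ and $Y=S_n^{[M]}$. By Lemma \ref{lem_thick} and \eqref{eq_Sn}, we can take $M$ so large that $\gon(Y)\geq Mn^7/2$. The graph $Y\cart Y$ is an $M$-fold thickening of $S_n\cart Y$, which is an $M$-fold thickening of $S_n\cart S_n$. Lemmas \ref{lem_square} and \ref{lem_thick} therefore give
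$$\gon(Y\cart Y)\leq72M^2n^{13}\leq\frac{288}{n}\gon(Y)^2.$$
Since $Y$ is simple and $n$ is arbitrary, the infimum is $0$.
\end{proof}

\end{document}
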